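\documentclass[prl,twocolumn]{revtex4}
\usepackage[tbtags]{amsmath}

\begin{document}

\title{Maximum amplitude of persistent Rabi oscillations in a two-level system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dissipative two-level system irradiated near its gap frequency responds to a second, low frequency field with an undamped population oscillation. Within the Bloch equations, we determine how large this oscillation can be made by a field of any strength and shape. For a sinusoidal oscillation we derive a bound valid for every drive. Exact solutions show that it is sharp whenever the frequency is at least six times the dephasing rate. At high frequency the bound is $1/(2\kappa+\sqrt{2\kappa+2})$ in units of the equilibrium polarization, where $\kappa=T_1/T_2$. If only the spectral line at the detection frequency matters, a larger signal is possible. For $T_2\le T_1$ we find its maximum at every frequency; it is independent of $T_2$ and tends to $0.455$ at high frequency. We also find the high frequency maximum at a given microwave amplitude. The results are applied to the readout of a flux qubit.
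\end{abstract}

\maketitle

A resonant field makes the populations of a quantum two-level system (TLS) oscillate at a frequency set by the field amplitude~\cite{Rabi}. Relaxation and dephasing destroy these Rabi oscillations after a finite time. They can be kept alive by measuring the system and feeding the result back~\cite{Korotkov}, as has been done with superconducting qubits~\cite{Vijay,Campagne}.

Greenberg and Il'ichev showed that undamped oscillations can also be obtained without feedback, by adding a weak probe near the Rabi frequency~\cite{GI}. Their theory and its extensions~\cite{GII,Greenberg} are linear in the probe, and so describe only oscillations of small amplitude. Stronger sinusoidal probes have since been treated by dressed state, averaging and related methods~\cite{Saiko1,Saiko2,Glenn,Antonic}. These works calculate the response to a chosen field. They do not give the largest oscillation that any field can sustain.

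Here we find this maximum, and the fields that approach it, in three settings. Equation~(\ref{Ah}) gives it for a sinusoidal oscillation, Eq.~(\ref{Ainf}) for an arbitrary waveform, and Eq.~(\ref{Af}) for an arbitrary waveform at a given microwave amplitude.

Our starting point is taken from Sauer, Gneiting, and Buchleitner~\cite{Sauer}: the rate of change of the purity decides which cycles a Hamiltonian can sustain. They showed that the time average of a fixed function of the state is maximized by jumping between two states. That result does not cover the amplitude of an oscillation, which depends on when each state is visited. We also use the idea of solving the equations of motion for the field, as in the reverse engineering of pulses~\cite{Medina,Ran}. Periodic control has been optimized analytically for the NMR signal-to-noise ratio~\cite{Lapert}, and numerically for general steady orbits~\cite{Jegadeesan}. To our knowledge, the three maxima derived below are new.

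The Hamiltonian of Ref.~\cite{GI} is
\begin{equation}\label{Ham}
H=\frac{\Delta}{2}\sigma_x+\frac{\varepsilon}{2}\sigma_z-\sigma_z\left[F\cos\omega_0t+G(t)\right],
\end{equation}
with tunnelling amplitude $\Delta$, bias $\varepsilon\neq0$, and gap $\Delta_\varepsilon=\sqrt{\Delta^2+\varepsilon^2}$. Let $\sigma_X,\sigma_Y,\sigma_Z$ be the Pauli matrices in the energy basis, and $Z_0$ the equilibrium value of $\langle\sigma_Z\rangle$. The vector $\mathbf r=(x,y,z)=(\langle\sigma_X\rangle,\langle\sigma_Y\rangle,\langle\sigma_Z\rangle)/Z_0$ obeys the Bloch equations
\begin{equation}\label{Bloch}
\dot{\mathbf r}=\mathbf b(t)\times\mathbf r-\bigl(\Gamma x,\ \Gamma y,\ \Gamma_Z(z-1)\bigr).
\end{equation}
As in Ref.~\cite{GI}, the rates $\Gamma=1/T_2$ and $\Gamma_Z=1/T_1$ are constants. Their ratio $\kappa=\Gamma/\Gamma_Z$ is at least $1/2$. In the frame rotating at $\omega_0$, the rotating wave approximation (RWA) gives
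\begin{equation}\label{RWA}
\mathbf b=(f,0,-D),\qquad D(t)=\delta+\frac{2\varepsilon G(t)}{\hbar\Delta_\varepsilon},
\end{equation}
where $f=\Delta F/\hbar\Delta_\varepsilon$ and $\delta=\omega_0-\Delta_\varepsilon/\hbar$. Our constructions need only the field~(\ref{RWA}), with constant $f$ and a shaped probe $D(t)$. The upper bounds (\ref{Ah}) and (\ref{Ainf}) hold for every $\mathbf b(t)$ and do not rely on the RWA.

We measure the oscillation by its spectral line at the frequency $\omega$,
\begin{equation}\label{defA}
A=A[z]=\limsup_{t\to\infty}\left|\frac2t\int_0^t z(t')e^{-i\omega t'}dt'\right|.
\end{equation}
The corresponding amplitude of $\langle\sigma_Z\rangle$ is $|Z_0|A$. A bar will denote the average over a period.

Two standard properties of Eq.~(\ref{Bloch}) will be needed. First, the distance between two solutions decays at least at the rate $\min(\Gamma,\Gamma_Z)$. A periodic field therefore has a unique periodic solution, which attracts all others.

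Second, the probe can imitate any periodic resonant field $(u(t),0,0)$ with $|u|\le f$. A rotation about $Z$ through an angle $\phi$, with $\dot\phi=D$, turns~(\ref{RWA}) into $f(\cos\phi,\sin\phi,0)$ and leaves $z$ unchanged. Let $\phi$ switch more and more rapidly between $\pm\arccos(u/f)$. The time integral of the field then converges uniformly to that of $(u,0,0)$. Integration by parts and Gronwall's inequality give the convergence of the solutions over a period, and the first property extends it to the periodic states.

The field drops out of the equation for the length $r=|\mathbf r|$:
\begin{equation}\label{purity}
\frac12\frac{dr^2}{dt}=-\Gamma w-\Gamma_Zz(z-1),\qquad w=r^2-z^2 .
\end{equation}
Let $L=[1+(2\Gamma)^{-1}d/dt]^{-1}$ act on periodic functions. If $z$ tends to a periodic waveform, Eq.~(\ref{purity}) shows that $\kappa r^2$ tends to $L[z+(\kappa-1)z^2]$. Since $w=x^2+y^2$, the waveform must satisfy
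\begin{equation}\label{W}
W\equiv\kappa w=L[z]-z^2+(\kappa-1)\bigl(L[z^2]-z^2\bigr)\ge0 .
\end{equation}

Conversely, take any smooth periodic $z$ with $W>0$, and any $f>\max\bigl(|\dot z+\Gamma_Z(z-1)|/\sqrt w\bigr)$. Put
\begin{equation}\label{exact}
\begin{gathered}
y=\frac{\dot z+\Gamma_Z(z-1)}{f},\qquad x=\sqrt{w-y^2},\\
D=-\frac{\dot y+\Gamma y+fz}{x}.
\end{gathered}
\end{equation}
The $z$ and $y$ components of Eqs.~(\ref{Bloch}), (\ref{RWA}) hold by construction. Equation~(\ref{purity}) becomes $\dot w/2=-\Gamma w-fyz$, so that $x\dot x=\dot w/2-y\dot y=x(Dy-\Gamma x)$. This is the $x$ component. Thus (\ref{exact}) is an exact, attracting solution with a smooth probe of finite strength.

Consider first a sinusoidal oscillation. We set $\psi=\omega t$ and $\lambda=\Gamma/\omega=\tan\beta$, and choose the origin of time so that
\begin{equation}\label{harm}
z=m+a(\cos\psi+2\lambda\sin\psi),\qquad A=a\sqrt{1+4\lambda^2},
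\end{equation}
with $a>0$. By applying $L^{-1}=1+(2\lambda)^{-1}d/d\psi$ one verifies that
\begin{align*}
L[z]&=S\equiv m+2\lambda a\sin\psi,\\
L[z^2]&=S^2+a^2L[\cos^2\psi],\\
L[\cos2\psi]&=\cos2\psi-\cos\beta\cos(2\psi+\beta).
\end{align*}
Substituting these and $z=S+a\cos\psi$ in Eq.~(\ref{W}), we obtain
\begin{equation}\label{Wharm}
W=N^2-a^2Q-(S-N)^2,
\end{equation}
where $N=\frac12-\kappa a\cos\psi$ and
\begin{equation}\label{Q}
Q(\psi)=\cos^2\psi+\frac{\kappa-1}{2}\cos\beta\cos(2\psi+\beta).
\end{equation}
We also write
\[
p=\sqrt{Q(0)}=\left[1+\frac{\kappa-1}{2(1+\lambda^2)}\right]^{1/2}\ge\frac{\sqrt3}{2}.
\]

The mean of Eq.~(\ref{W}) is $\overline W=m(1-m)-A^2/2$, so $W\ge0$ requires $m>0$. Next, $W(0)=m(1-2\kappa a)-m^2-a^2p^2\ge0$ requires $2\kappa a<1$, which makes $N$ positive for all $\psi$. Equation~(\ref{Wharm}) now gives $N\ge a\sqrt Q$ wherever $Q\ge0$. Hence, for every field and all values of the rates,
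\begin{equation}\label{Ah}
\begin{gathered}
A\le A_h=\frac{\sqrt{1+4\lambda^2}}{K},\\
K=2\max_{\psi:\,Q\ge0}\left[\kappa\cos\psi+\sqrt{Q(\psi)}\right]\ge2\kappa+2p .
\end{gathered}
\end{equation}

To show that this bound is sharp, let the maximum be reached at $\psi_0\in[-\pi,\pi]$. Comparison with $\psi=0$ gives $Q(\psi_0)\ge p^2$. Moreover, $2Q=1+\mathrm{Re}(\zeta e^{2i\psi})$ with $\zeta=1+(\kappa-1)e^{i\beta}\cos\beta$, and $|\arg\zeta|\le\beta$ for $\kappa\ge1/2$. So $Q$ has a global maximum within $\beta/2$ of zero. Any angle farther from zero has a smaller cosine and no larger $Q$. It follows that $|\psi_0|\le\beta/2\le\lambda/2$.

Take $a=1/K$, and fix $m$ by $S(\psi_0)=N(\psi_0)=a\sqrt{Q(\psi_0)}$. The functions $N^2-a^2Q$ and $(S-N)^2$ are then nonnegative and vanish at $\psi_0$. Thus $W$, a trigonometric polynomial of degree two, has a double zero there and factorizes as
\[
W=(1-\cos\chi)(k_0+k_1\cos\chi+k_2\sin\chi),
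\]
with $\chi=\psi-\psi_0$. Its mean is $k_0-k_1/2$, and its second harmonic has the amplitude $W_2=\frac12\sqrt{k_1^2+k_2^2}$. The last factor is therefore at least $\overline W-3W_2$. From Eq.~(\ref{W}),
\[
W_2=\frac{A^2}{2}\sqrt{\frac{\kappa^2+\lambda^2}{1+\lambda^2}},
\]
while the estimates of $\psi_0$ and $Q(\psi_0)$ give
\begin{align*}
m/a&=\sqrt{Q(\psi_0)}-2\lambda\sin\psi_0\ge p-\lambda^2,\\
(1-m)/a&=K-m/a\ge p-\lambda^2+2\kappa-\kappa\lambda^2/4 .
\end{align*}
Consequently $W\ge0$ provided that $p>\lambda^2$ and
\begin{multline}\label{cond}
(p-\lambda^2)\left(p-\lambda^2+2\kappa-\frac{\kappa\lambda^2}{4}\right)\\
\ge\frac{1+4\lambda^2}{2}\left(1+3\sqrt{\frac{\kappa^2+\lambda^2}{1+\lambda^2}}\right).
\end{multline}
This condition holds for all $\kappa\ge1/2$ when $\omega\ge6\Gamma$. Indeed, the left side then exceeds $0.70+1.67\kappa$. The square root is at most $\kappa+\lambda^2$, so the right side is below $0.61+1.67\kappa$.

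Finally, multiply $a$ by a factor $\mu\in(0,1)$ at fixed $m$. This multiplies the $n$th harmonic of $W$ by $\mu^n$ and adds $(1-\mu^2)A_h^2/2$ to its mean. The first operation is a convolution with the positive Poisson kernel, so the new $W$ is strictly positive and Eq.~(\ref{exact}) applies. Under condition~(\ref{cond}), therefore, \emph{every sinusoidal amplitude below $A_h$ is sustained by the explicit probe~(\ref{exact}), and no field sustains one above $A_h$.}

For $\omega\gg\Gamma$ we have $\psi_0\to0$, and the maximum becomes
\begin{equation}\label{Ahfast}
A_h=\frac{1}{2\kappa+\sqrt{2\kappa+2}} .
\end{equation}
It equals $0.366$ in the absence of pure dephasing and $1/4$ for $T_1=T_2$. It falls off as $T_2/2T_1$ when dephasing dominates.

Equation~(\ref{Ah}) also provides a benchmark for measurement feedback, which is not described by Eq.~(\ref{Bloch}). For $\omega\ge6\Gamma$ it gives $A_h<0.39$ whatever the value of $\kappa$. In this range no prescribed field can sustain a sinusoid of amplitude $0.45$, the value reached with feedback in Ref.~\cite{Vijay}.

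A resonant detector responds only to the line~(\ref{defA}), so we now drop the requirement that $z$ be sinusoidal. For the next two results we assume $\kappa\ge1$. We first allow an arbitrary field, periodic or not. We measure time in units of $1/\Gamma_Z$ and put $\nu=\omega/\Gamma_Z$ and $T=2\pi/\nu$. Equation~(\ref{purity}) reads
\[
\tfrac12\,dr^2/dt+r^2=z-(\kappa-1)w .
\]
Let $q^2$ solve the same equation without the last term, with the same initial value. Then $q^2\ge r^2\ge z^2$ and $z=q(\dot q+q)$. Hence
\begin{equation}\label{adm}
q\ge0,\qquad |\dot q+q|\le1
\end{equation}
almost everywhere, and $A[z]=\sqrt{1+\nu^2/4}\,A[q^2]$. We call a Lipschitz function admissible if it satisfies~(\ref{adm}). Such a function obeys $q(t)\le1+[q(0)-1]e^{-t}$. The pointwise maximum and minimum of two admissible functions are admissible.

In maximizing $A[q^2]$ it is enough to consider functions of period $T$. To see this, replace $q$ on $[0,nT]$ by $\min(q,\,1-e^{-t},\,e^{nT-t}-1)$. This changes $\int q^2e^{-i\nu t}dt$ by an amount bounded independently of $n$. The new function vanishes at both ends, so it extends to an admissible function of period $nT$. At each $t$, arrange its $n$ shifts $q(t+kT)$ in increasing order. This produces $n$ admissible functions of period $T$. The Fourier coefficient of $q^2$ is the mean of the coefficients of their squares, so one of them does at least as well.

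Let $q$ now have period $T$. Apart from the constant $q=1$, periodicity implies $q<1$. We shift time so that $A[q^2]=2\overline{q^2\cos\nu t}$. Solutions of $\dot q=1-q$ will be called rising, and solutions of $\dot q=-1-q$ falling.

On the half period where $\cos\nu t\ge0$, Eq.~(\ref{adm}) places $q$ below the rising solution through its left end point and below the falling solution through its right end point. Replace $q$ by the smaller of the two. On the other half period, $q$ lies above the falling solution through its left end point, above the rising solution through its right end point, and above zero. Replace it by the largest of the three. Both steps keep the end values and admissibility, and neither decreases $\overline{q^2\cos\nu t}$.

The resulting function falls from a maximum $q_+$ to a minimum $q_-$ in the time
\[
\tau=\ln\frac{1+q_+}{1+q_-}.
\]
It then rests for a time $t_0$, which can be nonzero only if $q_-=0$, and rises back in the time $\ln[(1-q_-)/(1-q_+)]$. The three times add up to $T$. This leaves one free parameter $\xi>0$:
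\begin{equation}\label{family}
\begin{gathered}
q_+=\tanh\xi,\qquad q_-=\tanh\max(\xi-T/2,\,0),\\
t_0=\max(T-2\xi,\,0).
\end{gathered}
\end{equation}
In the three stages $z=q(\dot q+q)$ equals $-q$, $0$, and $q$. Thus $\dot z+z$ equals $1$ outside the rest interval and $0$ inside it, and $z$ jumps by $-2q_+$ at the start of the fall and by $2q_-$ at its end. Taking the Fourier coefficient of $\dot z+z$, we find $A\le A_\infty$, where
\begin{equation}\label{Ainf}
A_\infty=\sup_{\xi>0}\frac{\left|2\nu(q_+e^{i\nu\tau}-q_-)-i(1-e^{-i\nu t_0})\right|}{\pi\sqrt{1+\nu^2}} .
\end{equation}

Each member of the family~(\ref{family}) is realized as $f\to\infty$. The jumps are $\pi$ pulses, and the falling and rising stages are free relaxation. The rest interval begins at $\mathbf r=0$, and resonant irradiation keeps $r$ of order $1/f$ during it. After one period the state returns arbitrarily close to its starting point, so the attracting cycle converges to the ideal one. Hence \emph{$A_\infty$ is the exact supremum over all fields, at every frequency.} It does not depend on $\Gamma$, because the vector $\mathbf r$ lies on the $Z$ axis between the pulses.

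For $\nu\to0$, Eq.~(\ref{Ainf}) gives $2/\pi$, with $t_0=T/2$. For $\nu\to\infty$ we have $q_\pm\to R$ and $\nu\tau\to\pi(1-R)$, where $0\le R\le1$, and so
\begin{equation}\label{Ainffast}
A_\infty\to\frac4\pi\max_R\,R\cos\frac{\pi R}{2}\approx0.455 .
\end{equation}
The maximum is at $R\approx0.548$. It corresponds to two $\pi$ pulses per cycle, separated by $0.226$ of the period.

Short pulses need a strong microwave field, whereas Rabi spectroscopy works with $f$ of order $\omega$. We therefore fix $s=f/\omega$ and $\kappa\ge1$, maximize $A$ over all probes of period $2\pi/\omega$, and find the limit $A_f$ of this supremum as $\Gamma/\omega\to0$. In the original units, with $z=r\cos\theta$ and $0\le\theta\le\pi$, Eq.~(\ref{Bloch}) gives
\begin{align}
\dot r&=\Gamma_Z\left\{\cos\theta-r\left[1+(\kappa-1)\sin^2\theta\right]\right\},\label{rdot}\\
\dot\theta&=u-(\Gamma-\Gamma_Z)\sin\theta\cos\theta-\frac{\Gamma_Z}{r}\sin\theta .\label{thetadot}
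\end{align}
Here $u$ is a transverse component of $\mathbf b$, so $|u|\le f$.

In a periodic state $r\le1$, and $r$ varies by $O(\Gamma/\omega)$ over a period. Take any sequence of such states with $\Gamma/\omega\to0$ and with $A$ bounded away from zero. Since $A\le2\max r$, along a subsequence $r$ tends to a positive constant. Equation~(\ref{thetadot}) then gives $|d\theta/d\psi|\le s+O(\Gamma/\omega)$. By the Arzel\`a--Ascoli theorem, $\theta$ converges uniformly along a further subsequence to a function with slope at most $s$. The average of Eq.~(\ref{rdot}) determines the limit of $r$ and shows that $\overline{\cos\theta}>0$. With a suitable origin of time, $A$ therefore tends to
\begin{equation}\label{J}
J[\theta]=\frac{2\,\overline{\cos\theta}\ \,\overline{\cos\theta\cos\psi}}{1+(\kappa-1)\overline{\sin^2\theta}} .
\end{equation}

To maximize $J$, rearrange the values of $\theta$ into an even function that is nondecreasing on $[0,\pi]$. This keeps the slope bound, since a periodic function crosses each interval of its range at least twice. It leaves $\overline{\cos\theta}$ and $\overline{\sin^2\theta}$ unchanged. It cannot decrease $\overline{\cos\theta\cos\psi}$, because the integral of a product is largest when the factors are similarly ordered~\cite{HLP}.

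Now compare the rearranged $\theta$ with the trapezoid
\begin{equation}\label{trap}
\Theta_\eta=\min\{\pi,\max\{0,\eta+s|\psi|\}\},\qquad|\psi|\le\pi,
\end{equation}
where $\eta$ is chosen so that $d=\cos\Theta_\eta-\cos\theta$ has zero mean. The function $\eta+s\psi-\theta$ is nondecreasing on $[0,\pi]$. Hence $d\ge0$ up to some point $\psi_1$ and $d\le0$ after it. For any even $h$ that is nonincreasing on $[0,\pi]$,
\[
\overline{d\,h}=\overline{d\,[h-h(\psi_1)]}\ge0 .
\]
The choice $h=\cos\psi$ shows that the trapezoid does not decrease the numerator of Eq.~(\ref{J}). The choice $h=\cos\Theta_\eta+\cos\theta$ shows that it does not increase the denominator.

Conversely, prescribe a trapezoid with $\overline{\cos\Theta_\eta}>0$ and with slope slightly below $s$. Equation~(\ref{rdot}) is linear in $r$, and its periodic solution tends to a positive constant. Equation~(\ref{thetadot}) then defines a field $u=\dot\Theta_\eta+O(\Gamma)$, which obeys $|u|\le f$ for small $\Gamma/\omega$. The field $(u,0,0)$ sustains the prescribed motion exactly, in the $YZ$ plane, and the probe can imitate this field. We conclude that
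\begin{equation}\label{Af}
A_f=\max_{-\pi s\le\eta\le\pi}J[\Theta_\eta].
\end{equation}

Shaping the waveform already pays at the Rabi resonance $f=\omega$. For $s=1$ and $\eta=-\pi/2$ the vector waits at the pole for half a period, then turns to the equator and back. The three averages in Eq.~(\ref{J}) are $(\pi+2)/2\pi$, $1/2\pi$, and $1/4$, so
\begin{equation}\label{quarter}
A_f\ge\frac{2(\pi+2)}{\pi^2(\kappa+3)}\approx\frac{1.04}{\kappa+3}.
\end{equation}
This exceeds the sinusoidal maximum~(\ref{Ahfast}) for every $\kappa\ge1$, and by more than a factor of two for large $\kappa$. For $s>1$, a trapezoid that reaches both poles, with $R=\overline{\cos\Theta_\eta}\le1-1/s$, gives
\begin{equation}\label{full}
J=\frac4\pi R\cos\frac{\pi R}{2}\;\frac{\cos(\pi/2s)}{(1-s^{-2})\left[1+(\kappa-1)/2s\right]} .
\end{equation}
This recovers Eq.~(\ref{Ainffast}) as $s\to\infty$. For large $\kappa$ it reaches half of that value at $f\approx\kappa\omega/2$.

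These results apply to any TLS described by Eq.~(\ref{Bloch}). In NMR, for example, $z$ is the longitudinal magnetization in units of its equilibrium value, and $D(t)$ is produced by modulating the longitudinal field.

As a more detailed example, take the flux qubit read out by a tank circuit~\cite{GI,Ilichev}. In the RWA the low frequency part of the loop current is $I_q(\varepsilon/\Delta_\varepsilon)Z_0z$, where $I_q$ is the persistent current. The tank has frequency $\omega_T=\omega$, quality factor $Q_T$, and mutual inductance $M$ with the loop. The qubit then contributes to the tank voltage the amplitude
\begin{equation}\label{V}
V_q=Q_T\,\omega_TMI_q\frac{|\varepsilon Z_0|}{\Delta_\varepsilon}\,A .
\end{equation}
The classical field of the tank is part of $\mathbf b(t)$, so the upper bounds on $A$ include its back action.

Reference~\cite{GI} uses $\omega/2\pi=6$~MHz, $\Gamma/2\pi=4$~MHz, and $\Gamma_Z/2\pi=0.1$~MHz. Then $\kappa=40$, $\lambda=2/3$, $p^2=14.5$, and $\nu=60$. The two sides of Eq.~(\ref{cond}) are about $265$ and $140$, so the bound~(\ref{Ah}) is sharp here as well. With $\zeta=28+18i$, the inequalities $2\kappa+2p\le K\le2\kappa+2\sqrt{\max Q}$ give $87.6<K<88.3$. The largest sinusoidal oscillation is therefore $A_h\approx0.019$. In contrast, Eq.~(\ref{Ainf}) gives $0.455$ at $\xi=0.64$. In the limit of short pulses, the tank signal is about $24$ times larger than any sinusoidal oscillation can provide.

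Some cases remain open. Where condition~(\ref{cond}) fails, we have proved Eq.~(\ref{Ah}) only as an upper bound. For nonsinusoidal waveforms we have not found the maximum when $T_2>T_1$, or when $f$ is finite and $\Gamma$ is comparable to $\omega$. In an experiment, the fields and their bandwidths must also stay small enough for the RWA to apply and for the rates to remain constant.

In conclusion, we have carried the theory of persistent Rabi oscillations from linear response to the largest amplitude the Bloch equations allow. A sinusoidal oscillation is limited by Eq.~(\ref{Ah}), and under condition~(\ref{cond}) an explicit low frequency probe comes arbitrarily close to this limit. For $T_2\le T_1$, shaped waveforms give a stronger spectral line. Their maxima are Eq.~(\ref{Af}) at high frequency and a given microwave amplitude, and Eq.~(\ref{Ainf}) with no restriction on the field. In the latter case dephasing no longer limits the readout signal.

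\end{document}
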